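\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\biboptions{numbers,sort&compress}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\Risk}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\norminf}[1]{\lVert #1\rVert_\infty}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ut}{\underline{t}}

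\begin{document}

\begin{frontmatter}

\title{A Short Proof of the Oracle Inequality for Neural-Network Drift
Estimation in L\'evy-Driven Stochastic Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the oracle inequality of Noguchi
and Ogihara for sparse ReLU estimators of the drift of a discretely observed
multi-dimensional L\'evy-driven stochastic differential equation. The
assumptions and the bound are unchanged. The proof rests on two one-sided
estimates for finite sets of functions. The first compares the risk with its
empirical version by conditioning at a fixed lag. The second controls the
Brownian noise, the jumps and the discretization error together through one
exponential martingale. Summing the second estimate over geometrically finer
nets covers the whole network class. Independent blocks, self-normalized
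inequalities, tail estimates, Orlicz norms and entropy integrals are not
needed.
\end{abstract}

\end{frontmatter}

\section{Introduction}

This paper concerns a c\`adl\`ag process \(X\) in \(\bbR^d\) that solves
\begin{equation}\label{eq:model}
X_t=\eta+\int_0^t b(X_{u-})\,du+\int_0^t\Sigma(X_{u-})\,dW_u
+\int_0^t\!\!\int\Xi(X_{u-})z\,\widetilde N(du,dz).
\end{equation}
The drift \(b\) takes values in \(\bbR^d\), and the coefficients \(\Sigma\)
and \(\Xi\) take values in \(\bbR^{d\times d}\). The noise consists of a
standard Wiener process \(W\) in \(\bbR^d\) and a Poisson random measure
\(N\) with L\'evy measure \(\nu\), whose compensated version is
\(\widetilde N(du,dz)=N(du,dz)-du\,\nu(dz)\). The three inputs \(\eta\),
\(W\) and \(N\) are independent.

The data are \(X_0,X_\Delta,\dots,X_{n\Delta}\). The target is one component
of the drift on the unit cube,
\[
f_0:=b^i\one_K,\qquad K:=[0,1]^d .
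\]
The horizon \(T:=n\Delta\) acts as the sample size, and \(\Delta\) may be
arbitrarily small compared with \(1/T\).

Least-squares drift estimation over linear spaces was studied by Comte et
al.~\cite{com07} for scalar diffusions, and by Schmisser for
multi-dimensional diffusions~\cite{sch13} and scalar jump
diffusions~\cite{sch14}. Dexheimer~\cite{dex25} analysed kernel estimators
for continuously observed multi-dimensional jump diffusions.

For sparse ReLU networks, Schmidt-Hieber~\cite{sh20} proved an oracle
inequality in regression with independent data, and Oga and
Koike~\cite{ok24} obtained its counterpart for the drift of a mixing
diffusion. Zhao et al.~\cite{zlh25} later treated independent paths, and
Gloter and Yoshida~\cite{gy26} treated the diffusion matrix.

Noguchi and Ogihara~\cite[Theorem~3.1]{no26} showed that the bound
of~\cite{ok24} remains valid for~\eqref{eq:model} when \(\nu\) has
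exponential tails. Their proof, the only one we know of, splits the
regression residual into four terms. The drift term and the two Brownian
terms are handled by the lemmas of~\cite{ok24}, which use a self-normalized
inequality and sub-Gaussian chaining. The jump term is handled by an
exponential supermartingale, two-sided tail bounds and a maximal inequality
in the \(\psi_1\) norm. The passage from the empirical risk to the risk is
again taken from~\cite{ok24}, where it is based on the blocking method of
Yu~\cite{yu94}.

We prove the same theorem with three simplifications. First, we apply one
exponential martingale to the whole residual and leave its random
compensator in the exponent. All discretization effects, including those of
the unbounded coefficient \(\Sigma\), are then dominated by one random
variable of mean \(O(\Delta)\). Second, we reuse the resulting estimate,
with the same exponential parameter, at every finer scale. The coarsest net
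already has mesh \(1/T\), so a crude bound suffices at these scales and
chaining reduces to summing one series. Third, the theorem compares the risk
with the empirical risk in only one direction. That direction follows from
conditioning each observation on the past at a fixed lag, without
constructing independent blocks.

The ingredients have precedents. Noguchi and
Ogihara~\cite[Lemma~4.6]{no26} already combine an exponential
supermartingale with Jensen's inequality for the jump term on one net, and
Lemma~\ref{lem:noise} below extends that step. Maxima with a negative
quadratic offset, and their combination with chaining, come from Rakhlin and
Sridharan~\cite{rs14} and Liang et al.~\cite{lrs15}. Ziemann et
al.~\cite{zsm22} used them for sub-Gaussian martingale differences, and
Ziemann and Tu~\cite{zt22} paired them with a one-sided comparison of risks.
Splitting a mixing sequence into interleaved martingales is a device of
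Duchi et al.~\cite{dajj12} and Agarwal and Duchi~\cite{ad13}; see also
Abeles et al.~\cite{acn24}. Our contribution is the arrangement of these
ideas into a short proof. Its only external inputs are It\^o calculus, the
Markov property and elementary inequalities.

Section~\ref{sec:assumptions} fixes the setting, Section~\ref{sec:main}
states the theorem, and Section~\ref{sec:proof} proves it. The standard
covering bound for the network class is proved in \ref{app:covering}.

\paragraph{Notation}
The symbols \(\abs{\cdot}\) and \(\abs{\cdot}_\infty\) stand for the
Euclidean (Frobenius) norm and the largest absolute entry of a vector or
matrix. The \(i\)-th rows of \(\Sigma\) and \(\Xi\) are \(\Sigma_i\) and
\(\Xi_i\). We put \(\norminf f:=\sup_K\abs f\), and a \(\delta\)-net of a
class is a subset that approximates each member within \(\delta\) in this
norm. The cardinality of \(G\) is \(\#G\). Integrals in \(z\) are over
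\(\bbR^d\setminus\{0\}\).

\section{Assumptions and definitions}\label{sec:assumptions}

\subsection{Standing assumptions}

The four assumptions below are those of~\cite{no26}. No moment condition is
placed on \(\eta\).

\begin{assumption}\label{asm:coef}
The maps \(b\), \(\Sigma\) and \(\Xi\) are Lipschitz on \(\bbR^d\), with
constants \(C_b'\), \(C_\Sigma'\) and \(C_\Xi'\), and
\(C_\Xi:=\sup_{\bbR^d}\abs{\Xi}<\infty\). We set \(C_b:=\sup_K\abs b\) and
\(C_\Sigma:=\sup_K\abs\Sigma\).
\end{assumption}

The solution \(X\) is a time-homogeneous Markov process. With \((P_t)\) its
semigroup and \(\mu_0\) the law of \(\eta\), its mixing coefficient is
\[
\beta_X(t):=\sup_{u\ge0}\int
\norm{P_t(x,\cdot)-\mu_0P_{u+t}}_{\mathrm{TV}}\,\mu_0P_u(dx).
\]

\begin{assumption}\label{asm:mixing}
For some \(C_\beta,C_\beta'>0\) and all \(t>0\), we have
\(\beta_X(t)\le C_\beta'e^{-C_\beta t}\).
\end{assumption}

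\begin{assumption}\label{asm:sampling}
We have \(\Delta\le1\) and \(T=n\Delta\ge2\).
\end{assumption}

\begin{assumption}\label{asm:tail}
For some \(C_m,\lambda>0\) and all \(r\ge1\), we have
\(\nu(\{\abs z>r\})\le C_me^{-\lambda r}\).
\end{assumption}

Summing over the shells \(k<\abs z\le k+1\) shows that
\(C_\nu:=\int\abs z^2\,\nu(dz)\) is finite and that
\[
\Lambda:=\int\abs z^2e^{\lambda\abs z/2}\,\nu(dz)
\le e^{\lambda/2}C_\nu+C_m\sum_{k\ge1}(k+1)^2e^{\lambda(1-k)/2}<\infty .
\]

\subsection{Multilayer neural networks}

Fix a depth \(L\ge1\) and widths \(\mathbf p=(p_0,\dots,p_{L+1})\) with
\(p_0=d\) and \(p_{L+1}=1\). Let
\(\sigma_{\mathbf v}(y):=\max\{y-\mathbf v,0\}\), taken coordinatewise. The
class \(\cF=\cF(L,\mathbf p,s,F)\) consists of the functions
\[
f(x)=\one_K(x)\,
W_L\sigma_{\mathbf v_L}W_{L-1}\cdots W_1\sigma_{\mathbf v_1}W_0x,
\qquad
W_j\in\bbR^{p_{j+1}\times p_j},\quad\mathbf v_j\in\bbR^{p_j},
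\]
such that all entries of the \(W_j\) and \(\mathbf v_j\) lie in \([-1,1]\),
at most \(s\) of these entries are non-zero, and \(\norminf f\le F\).

\subsection{Estimator and risks}

The responses and the least-squares criterion are
\[
Y_{k\Delta}:=\frac{X^i_{(k+1)\Delta}-X^i_{k\Delta}}{\Delta},
\qquad
\cQ_n(f):=\frac1n\sum_{k=0}^{n-1}\bigl(Y_{k\Delta}-f(X_{k\Delta})\bigr)^2 .
\]
An estimator \(\widehat f_n\) is a random element of \(\cF\) such that
\(\widehat f_n(x)\) is jointly measurable in the data and \(x\). Its
optimization error and its risk are
\begin{align*}
\Psi_n(\widehat f_n)
&:=\bbE\Bigl[\cQ_n(\widehat f_n)-\inf_{f\in\cF}\cQ_n(f)\Bigr],\\
\Risk_n(\widehat f_n,f_0)
&:=\bbE\Bigl[\frac1n\sum_{k=0}^{n-1}
(\widehat f_n-f_0)^2(X'_{k\Delta})\Bigr],
\end{align*}
where \(X'\) is an independent copy of \(X\).

\section{Main result}\label{sec:main}

\begin{theorem}[Noguchi and Ogihara {\cite[Theorem~3.1]{no26}}]
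\label{thm:oracle}
Let Assumptions~\ref{asm:coef}--\ref{asm:tail} hold, and let \(s\ge2\),
\(F\ge1\) and \(\norminf{f_0}\le F\). For each \(\tau>1\), every estimator
\(\widehat f_n\) with values in \(\cF=\cF(L,\mathbf p,s,F)\) satisfies
\begin{align*}
\Risk_n(\widehat f_n,f_0)
&\le\tau\Bigl(\Psi_n(\widehat f_n)+\inf_{f\in\cF}\norminf{f-f_0}^2\Bigr)\\
&\quad+C_\tau F^2\Bigl(
\frac{s(L\log s+\log(n\Delta))\log(n\Delta)}{n\Delta}+\Delta\Bigr).
\end{align*}
The constant \(C_\tau\) is determined by \(\tau\) and by \(d\), \(C_b\),
\(C_b'\), \(C_\Sigma\), \(C_\Sigma'\), \(C_\Xi\), \(C_\nu\), \(C_m\),
\(\lambda\), \(C_\beta\), \(C_\beta'\).
\end{theorem}

The rate for compositional drifts in~\cite[Theorem~3.2]{no26} is obtained by
inserting the approximation bound of~\cite{sh20} into this inequality, and
that deduction is unaffected. The minimax lower bound of~\cite{no26} is a
separate result, which we do not revisit.

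\section{Proof of Theorem~\ref{thm:oracle}}\label{sec:proof}

Fix \(\eps\in(0,1/4]\). Below, \(C\) may change from line to line and
depends only on \(\eps\) and the constants listed in the theorem. Let
\(\cB\) be the set of Borel functions \(g\) with \(\abs g\le2F\one_K\). For
\(g\in\cB\), put
\begin{gather*}
\norm g_n^2:=\frac1n\sum_{k=0}^{n-1}g(X_{k\Delta})^2,
\qquad
\norm g_\mu^2:=\int g^2\,d\mu,
\qquad
\mu:=\frac1n\sum_{k=0}^{n-1}\mu_0P_{k\Delta},\\
Z(g):=\frac1n\sum_{k=0}^{n-1}
g(X_{k\Delta})\bigl(Y_{k\Delta}-b^i(X_{k\Delta})\bigr).
\end{gather*}
Then \(\bbE\norm g_n^2=\norm g_\mu^2\) for non-random \(g\), and
\(\Risk_n(\widehat f_n,f_0)=\bbE\norm{\widehat f_n-f_0}_\mu^2\). Because
\(g\) vanishes outside \(K\), expanding the squares gives
\begin{equation}\label{eq:basic}
\cQ_n(f_0+g)-\cQ_n(f_0)=\norm g_n^2-2Z(g).
\end{equation}

The probabilistic work is contained in two lemmas, in which
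\(G\subset\cB\) is non-random, finite and non-empty.

\begin{lemma}\label{lem:design}
For every integer \(a\ge1\),
\[
\bbE\max_{g\in G}\bigl\{\norm g_\mu^2-(1+\eps)\norm g_n^2\bigr\}
\le4F^2\Bigl(\frac{2a\log\#G}{\eps n}+\beta_X(a\Delta)\Bigr).
\]
\end{lemma}

\begin{lemma}\label{lem:noise}
We have
\[
\bbE\max_{g\in G}\bigl\{Z(g)-\eps\norm g_n^2\bigr\}
\le CF\Bigl(\frac{\log\#G}{T}+\Delta\Bigr).
\]
\end{lemma}

Both follow from Jensen's inequality in the following form. If the variables
\(U(g)\) are integrable and \(\bbE e^{U(g)}\le1\) for each \(g\in G\), then
\begin{equation}\label{eq:max}
\bbE\max_{g\in G}U(g)\le\log\bbE\sum_{g\in G}e^{U(g)}\le\log\#G .
\end{equation}

\subsection{Proof of Lemma~\ref{lem:design}}

Fix \(g\in G\) and put \(\xi_k:=g(X_{k\Delta})^2/(4F^2)\in[0,1]\). Let
\(\bar\xi_k\) be the conditional expectation of \(\xi_k\) given
\(X_{(k-a)\Delta},X_{(k-2a)\Delta},\dots\), with \(\bar\xi_k=\bbE\xi_k\) for
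\(k<a\). For \(x\in[0,1]\),
\[
e^{-\eps x}\le\frac1{1+\eps x}\le1-\frac{\eps x}{1+\eps}.
\]
Under the same conditioning, \(e^{-\eps\xi_k}\) therefore has mean at most
\(e^{-\eps\bar\xi_k/(1+\eps)}\). Applying this successively along a residue
class modulo \(a\), from its last term to its first, shows that
\[
U_r(g):=\sum_{\substack{0\le k<n\\ k\equiv r\ (\mathrm{mod}\ a)}}
\Bigl(\frac{\bar\xi_k}{1+\eps}-\xi_k\Bigr)
\qquad\text{satisfies}\qquad
\bbE e^{\eps U_r(g)}\le1 .
\]
By~\eqref{eq:max}, \(\bbE\max_{g\in G}U_r(g)\le\eps^{-1}\log\#G\) for each
\(r=0,\dots,a-1\).

For \(k\ge a\), the Markov property gives
\[
\bbE\xi_k-\bar\xi_k\le\rho_k
:=\norm{P_{a\Delta}(X_{(k-a)\Delta},\cdot)-\mu_0P_{k\Delta}}_{\mathrm{TV}}.
\]
The variable \(\rho_k\) does not involve \(g\), and
\(\bbE\rho_k\le\beta_X(a\Delta)\) by the definition of \(\beta_X\). Finally,
\[
\frac n{4F^2}\bigl\{\norm g_\mu^2-(1+\eps)\norm g_n^2\bigr\}
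\le(1+\eps)\sum_{r=0}^{a-1}U_r(g)+\sum_{a\le k<n}\rho_k .
\]
Take the maximum over \(G\) and then expectations. \qed

\subsection{Proof of Lemma~\ref{lem:noise}}

We start with the usual increment bound (cf.~\cite[Lemma~4.4(i)]{no26}):
\begin{equation}\label{eq:increment}
\bbE\bigl[\one_K(X_{t_0})\abs{X_t-X_{t_0}}^2\bigr]\le C(t-t_0),
\qquad 0\le t_0\le t\le t_0+1 .
\end{equation}
To prove it, let \(\zeta:=\inf\{u\ge t_0:\abs{X_u-X_{t_0}}>R\}\) and
\(\phi(t):=\bbE[\one_K(X_{t_0})\abs{X_{t\wedge\zeta}-X_{t_0}}^2]\). For
\(x\in K\) and \(y\in\bbR^d\), we have
\(\abs{b(y)}^2+\abs{\Sigma(y)}^2+C_\nu\abs{\Xi(y)}^2\le C(1+\abs{y-x}^2)\).
The Cauchy--Schwarz inequality and the It\^o isometries then give
\[
\phi(t)\le C\,\bbE\Bigl[\one_K(X_{t_0})\int_{t_0}^{t\wedge\zeta}
\bigl(1+\abs{X_u-X_{t_0}}^2\bigr)du\Bigr]
\le C\int_{t_0}^t(1+\phi(u))\,du .
\]
The middle term is at most \(C(1+R^2)\), so Gronwall's inequality applies
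and yields \(\phi(t)\le e^{C(t-t_0)}-1\). Fatou's lemma, as \(R\to\infty\),
gives~\eqref{eq:increment}.

Write \(\ut:=k\Delta\) for \(t\in(k\Delta,(k+1)\Delta]\).
By~\eqref{eq:increment}, \(\sup_{g\in\cB}\abs{Z(g)}\) has an integrable
upper bound, and
\[
D:=\frac1T\int_0^T\one_K(X_{\ut})\abs{X_t-X_{\ut}}^2\,dt
\qquad\text{satisfies}\qquad\bbE D\le C\Delta .
\]

Now fix \(g\in G\). The process \(\gamma_t:=g(X_{\ut})\) is predictable,
with \(\abs{\gamma_t}\le2F\one_K(X_{\ut})\) and
\(\int_0^T\gamma_t^2\,dt=T\norm g_n^2\). Define the local martingale
\[
M_t:=\int_0^t\gamma_u\Sigma_i(X_{u-})\,dW_u
+\int_0^t\!\!\int\gamma_u\Xi_i(X_{u-})z\,\widetilde N(du,dz).
\]
By~\eqref{eq:model} and Young's inequality,
\begin{equation}\label{eq:drift}
Z(g)=\frac{M_T}T
+\frac1T\int_0^T\gamma_t\bigl(b^i(X_t)-b^i(X_{\ut})\bigr)dt
\le\frac{M_T}T+\frac\eps2\norm g_n^2+\frac{(C_b')^2}{2\eps}D .
\end{equation}

Set \(\kappa:=C_\Sigma^2+C_\Xi^2\Lambda\), and define \(\theta\) by
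\(\theta^{-1}:=F(1+8C_\Xi/\lambda+2\kappa/\eps)\). Then
\(\theta\kappa\le\eps/2\) and \(\theta F\le1\), and
\(J_t(z):=\theta\gamma_t\Xi_i(X_{t-})z\) satisfies
\(\abs{J_t(z)}\le\lambda\abs z/4\). Both \(e^x-1-x\) and \((e^x-1)^2\) lie
between \(0\) and \(x^2e^{2\abs x}\). At \(x=J_t(z)\), their
\(\nu\)-integrals are therefore at most
\(\theta^2\gamma_t^2C_\Xi^2\Lambda\). Hence
\[
A_t:=\int_0^t\Bigl\{\frac{\theta^2\gamma_u^2}2\abs{\Sigma_i(X_{u-})}^2
+\int\bigl(e^{J_u(z)}-1-J_u(z)\bigr)\nu(dz)\Bigr\}du
\]
is finite. By It\^o's formula (see~\cite[Sections~4.4 and~5.2]{app09}),
\(\cE_t:=e^{\theta M_t-A_t}\) satisfies
\[
d\cE_t=\cE_{t-}\Bigl\{\theta\gamma_t\Sigma_i(X_{t-})\,dW_t
+\int\bigl(e^{J_t(z)}-1\bigr)\widetilde N(dt,dz)\Bigr\}.
\]
Thus \(\cE\) is a positive local martingale, and \(\bbE\,\cE_T\le1\).

When \(X_{\ut}\in K\), we have
\(\frac12\abs{\Sigma_i(X_t)}^2
\le C_\Sigma^2+(C_\Sigma')^2\abs{X_t-X_{\ut}}^2\). Consequently,
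\[
A_T\le\theta^2T\bigl(\kappa\norm g_n^2+4F^2(C_\Sigma')^2D\bigr)
\le\theta T\Bigl(\frac\eps2\norm g_n^2+4F(C_\Sigma')^2D\Bigr).
\]
Together with~\eqref{eq:drift}, this gives
\[
\theta T\bigl\{Z(g)-\eps\norm g_n^2-CFD\bigr\}
\le\theta M_T-A_T=\log\cE_T .
\]
Since \(\theta\), \(C\) and \(D\) do not involve \(g\),
inequality~\eqref{eq:max} bounds the expected maximum in the lemma by
\((\theta T)^{-1}\log\#G+CF\,\bbE D\). It remains to recall that
\(\theta^{-1}\le CF\) and \(\bbE D\le C\Delta\). \qed

\subsection{Proof of Theorem~\ref{thm:oracle}}

We may assume \(s<\infty\). Let \(\cG:=\{f-f_0:f\in\cF\}\subset\cB\). By
Lemma~\ref{lem:covering}, for each \(j\ge1\) the class \(\cG\) has a
\(T^{-j}\)-net \(G_j\) with
\begin{equation}\label{eq:nets}
\log\#G_j\le jH,\qquad H:=c_d\,s(L\log s+\log T)\ge1,
\end{equation}
where \(c_d\) depends only on \(d\). For each \(g\in\cG\), fix
\(g_j\in G_j\) with \(\norminf{g-g_j}\le T^{-j}\). The set
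\[
\Gamma_j:=\{T^j(g_{j+1}-g_j):g\in\cG\}\cup\{0\}
\]
has at most \(e^{(2j+1)H}+1\le e^{4jH}\) elements, each bounded by
\(2\one_K\). In particular, \(\Gamma_j\subset\cB\) and
\(\eps\norm h_n^2\le1\) for \(h\in\Gamma_j\). By Lemma~\ref{lem:noise}, the
non-negative variable \(V_j:=\max_{h\in\Gamma_j}Z(h)\) satisfies
\[
\bbE V_j\le1+CF(4jH/T+\Delta)\le CFjH .
\]

Define
\begin{align*}
V&:=\max_{h\in G_1}\bigl\{Z(h)-\eps\norm h_n^2\bigr\}
+\sum_{j\ge1}T^{-j}V_j,\\
V'&:=\max_{h\in G_1}\bigl\{\norm h_\mu^2-(1+\eps)\norm h_n^2\bigr\}.
\end{align*}
For \(V\), use Lemma~\ref{lem:noise} and \(\sum_{j\ge1}jT^{-j}\le4/T\). For
\(V'\), use Lemma~\ref{lem:design} with
\(a=\lceil\log T/(C_\beta\Delta)\rceil\), for which \(a/n\le C(\log T)/T\)
and \(\beta_X(a\Delta)\le C_\beta'/T\). The result is
\begin{equation}\label{eq:means}
\bbE V\le CF\Bigl(\frac HT+\Delta\Bigr),
\qquad
\bbE V'\le CF^2\,\frac{H\log T}T .
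\end{equation}

Let \(f\in\cF\) and \(g=f-f_0\). Since \(Z(g)\) is a finite linear
combination of values of \(g\),
\[
Z(g)=Z(g_1)+\sum_{j\ge1}Z(g_{j+1}-g_j)\le\eps\norm{g_1}_n^2+V .
\]
Also \(\abs{g^2-g_1^2}\le4F/T\) everywhere. With~\eqref{eq:basic}, these two
bounds give
\[
(1-2\eps)\norm{g_1}_n^2\le\cQ_n(f)-\cQ_n(f_0)+2V+4F/T,
\]
while
\(\norm g_\mu^2\le(1+\eps)\norm{g_1}_n^2+V'+4F/T\) by the definition of
\(V'\). Therefore, simultaneously for all \(f\in\cF\),
\begin{equation}\label{eq:pathwise}
\norm{f-f_0}_\mu^2
\le\frac{1+\eps}{1-2\eps}
\Bigl\{\cQ_n(f)-\cQ_n(f_0)+2V+\frac{4F}T\Bigr\}+V'+\frac{4F}T .
\end{equation}

Finally, fix a non-random \(\bar f\in\cF\). By~\eqref{eq:basic} and
Lemma~\ref{lem:noise} with \(G=\{f_0-\bar f\}\),
\begin{align*}
\bbE\bigl[\cQ_n(\widehat f_n)-\cQ_n(f_0)\bigr]
&\le\Psi_n(\widehat f_n)+\bbE\bigl[\cQ_n(\bar f)-\cQ_n(f_0)\bigr]\\
&\le\Psi_n(\widehat f_n)+(1+2\eps)\norm{\bar f-f_0}_\mu^2+CF\Delta .
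\end{align*}
Put \(f=\widehat f_n\) in~\eqref{eq:pathwise} and take expectations.
By~\eqref{eq:means},
\begin{align*}
\Risk_n(\widehat f_n,f_0)
&\le\frac{(1+\eps)(1+2\eps)}{1-2\eps}
\Bigl(\Psi_n(\widehat f_n)+\norminf{\bar f-f_0}^2\Bigr)\\
&\quad+CF^2\Bigl(\frac{H\log T}T+\Delta\Bigr).
\end{align*}
Choose \(\eps\) so that the leading factor is at most \(\tau\), and take the
infimum over \(\bar f\). \qed

\begin{remark}
The networks enter only through~\eqref{eq:nets}. The finer nets serve to
keep the entropy free of \(\Delta\). With a single \(\delta\)-net,
\eqref{eq:increment} bounds the remainder of \(Z\) in mean by
\(C\delta\Delta^{-1/2}\), and making this small would put \(\log n\) in
place of \(\log(n\Delta)\) in \(H\).
\end{remark}

\appendix
\renewcommand{\thetheorem}{\Alph{section}.\arabic{theorem}}

\section{Auxiliary covering bound}\label{app:covering}

The following bound and its parameter-counting proof are due, up to
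constants, to Schmidt-Hieber~\cite[Lemma~5]{sh20}; see
also~\cite[Lemma~4.13]{ok24}.

\begin{lemma}\label{lem:covering}
Let \(2\le s<\infty\), \(0<\delta\le1\) and \(R:=(2s+2d)^{L+1}\). Then
\(\cF(L,\mathbf p,s,F)\) has a \(\delta\)-net with at most
\((3R^2/\delta)^s\) elements.
\end{lemma}

\begin{proof}
We may take \(s\) to be an integer. Put \(B:=s+d\). Hidden units whose
outgoing weights all vanish can be removed, which leaves at most \(s\) units
in each hidden layer. After padding with zeros, every member of the class is
represented by a network whose hidden layers have width \(s\). Such a
network has \(q\le(L+1)B^2\le R\) parameters, at most \(s\) of them
non-zero.

For \(x\in K\), let \(y_0=x\) and let \(y_1,\dots,y_{L+1}\) be the outputs
of the successive layers. Each unit adds at most \(B\) terms, so
\(\abs{y_j}_\infty\le B^j\). If the parameters of a second such network
differ from those of the first by at most \(\rho\), its outputs \(y_j'\)
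satisfy
\[
\abs{y_{j+1}-y_{j+1}'}_\infty\le B\abs{y_j-y_j'}_\infty+\rho B^{j+1}.
\]
Hence \(\abs{y_{L+1}-y_{L+1}'}\le(L+1)B^{L+1}\rho\le R\rho\).

The parameter vectors lie in at most \(q^s\le R^s\) coordinate cubes
\([-1,1]^s\). Cut each cube into \(\lceil2R/\delta\rceil^s\le(3R/\delta)^s\)
cells of side at most \(\delta/R\). From each cell that represents some
member of the class, keep one such member. The members kept form a
\(\delta\)-net.
\end{proof}

\begin{thebibliography}{99}

\bibitem{acn24}
B.~Abeles, E.~Clerico, G.~Neu,
Generalization bounds for mixing processes via delayed online-to-PAC
conversions, arXiv:2406.12600 (2024).

\bibitem{ad13}
A.~Agarwal, J.~C. Duchi,
The generalization ability of online algorithms for dependent data,
IEEE Trans. Inform. Theory 59 (2013) 573--587.

\bibitem{app09}
D.~Applebaum,
L\'evy Processes and Stochastic Calculus, second ed.,
Cambridge University Press, Cambridge, 2009.

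\bibitem{com07}
F.~Comte, V.~Genon-Catalot, Y.~Rozenholc,
Penalized nonparametric mean square estimation of the coefficients of
diffusion processes, Bernoulli 13 (2007) 514--543.

\bibitem{dex25}
N.~Dexheimer,
Adaptive nonparametric drift estimation for multivariate jump diffusions
under sup-norm risk, Stochastic Process. Appl. 190 (2025) 104741.

\bibitem{dajj12}
J.~C. Duchi, A.~Agarwal, M.~Johansson, M.~I. Jordan,
Ergodic mirror descent, SIAM J. Optim. 22 (2012) 1549--1578.

\bibitem{gy26}
A.~Gloter, N.~Yoshida,
Risk comparison theorems and application to deep learning of diffusion
coefficients, arXiv:2609.13898 (2026).

\bibitem{lrs15}
T.~Liang, A.~Rakhlin, K.~Sridharan,
Learning with square loss: localization through offset Rademacher
complexity, arXiv:1502.06134 (2015).

\bibitem{no26}
T.~Noguchi, T.~Ogihara,
Drift estimation for a multi-dimensional L\'evy-driven stochastic
differential equation using deep neural networks, arXiv:2610.09813 (2026).

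\bibitem{ok24}
A.~Oga, Y.~Koike,
Drift estimation for a multi-dimensional diffusion process using deep neural
networks, Stochastic Process. Appl. 170 (2024) 104240.

\bibitem{rs14}
A.~Rakhlin, K.~Sridharan,
Online nonparametric regression, arXiv:1402.2594 (2014).

\bibitem{sh20}
J.~Schmidt-Hieber,
Nonparametric regression using deep neural networks with ReLU activation
function, Ann. Statist. 48 (2020) 1875--1897.

\bibitem{sch13}
\'E.~Schmisser,
Penalized nonparametric drift estimation for a multidimensional diffusion
process, Statistics 47 (2013) 61--84.

\bibitem{sch14}
\'E.~Schmisser,
Non-parametric adaptive estimation of the drift for a jump diffusion
process, Stochastic Process. Appl. 124 (2014) 883--914.

\bibitem{yu94}
B.~Yu,
Rates of convergence for empirical processes of stationary mixing sequences,
Ann. Probab. 22 (1994) 94--116.

\bibitem{zlh25}
Y.~Zhao, Y.~Liu, M.~Hoffmann,
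Drift estimation for diffusion processes using neural networks based on
discretely observed independent paths, arXiv:2511.11161 (2025).

\bibitem{zsm22}
I.~Ziemann, H.~Sandberg, N.~Matni,
Single trajectory nonparametric learning of nonlinear dynamics,
arXiv:2202.08311 (2022).

\bibitem{zt22}
I.~Ziemann, S.~Tu,
Learning with little mixing, arXiv:2206.08269 (2022).

\end{thebibliography}

\end{document}
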